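\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\veps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cli}{\mathcal{I}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sign}

\begin{document}

\title{Cyclical Long Memory:\\ Demodulation, Causality, and Prediction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Time series with cyclical long memory and general phase have been constructed by random modulation, and represented as two-sided filters of a bivariate white noise. We determine how fast the coefficients of a \emph{causal} representation can decay. Lower bounds with optimal constants are obtained from the asymptotics of the autocovariance function alone. They show that the usual rate $j^{d-1}$ is attainable exactly when the phase is interior to its admissible set. We also find the asymptotics of the Wold coefficients for every admissible phase, including spectral poles with different exponents on their two sides. Finally, every series with cyclical long memory is shown to be a modulated long memory series, and a conjecture of Kechagias, Pipiras and Zoubouloglou on linear representations is settled.
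\end{abstract}

\section{Introduction}\label{sec:intro}

This work asks how a time series with cyclical long memory can be generated from the present and past values of a white noise (WN). Let $X=\{X_n\}_{n\in\ZZ}$ be a real, zero mean, second-order stationary series with autocovariance function (ACVF) $\gamma_X$. We say that $X$ has \textit{Cyclical Long Memory} (CLM) if, as $h\to\infty$,
\begin{equation}\label{eq:clm}
\gamma_X(h)=c_\gamma\cos(\lambda_0h+\phi)\,h^{2d-1}+r(h),\qquad r(h)=o(h^{2d-1}),
\end{equation}
where $d\in(0,1/2)$, $\lambda_0\in(0,\pi)$, $c_\gamma>0$ and $\phi\in(-\pi,\pi]$. No spectral density is assumed to exist. The \textit{cyclical phase} $\phi$ necessarily lies in
\[
\cli_d\doteq[-\phi_d,\phi_d],\qquad \phi_d\doteq\left(\tfrac12-d\right)\pi
\]
(Lemma \ref{lem:adm}). We call $\phi$ \textit{interior} if $|\phi|<\phi_d$, and a \textit{boundary} phase otherwise. For regular models, the spectral density satisfies $f_X(\lambda_0\pm x)\sim c_f^\pm x^{-2d}$ as $x\to0^+$, and a boundary phase means that one of $c_f^\pm$ vanishes.

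The classical example of CLM is the Gegenbauer series \cite{Hos81,GZW89}, which is causal and has $\phi=0$. Poles with different exponents on their two sides were introduced in \cite{AR00}. General phases were obtained by Kechagias, Pipiras and Zoubouloglou \cite{KPZ}, who extended the model of \cite{PM24} using \textit{random modulation} (RMod, see \cite{Pap83}):
\begin{equation}\label{eq:rmod}
X_n=\cos(\lambda_0n)Y_{1,n}+\sin(\lambda_0n)Y_{2,n}.
\end{equation}
Here $Y_n=(Y_{1,n},Y_{2,n})^T$ is stationary and $\gamma_Y(h)=\EE Y_hY_0^T$ satisfies
\begin{equation}\label{eq:PT}
\gamma_{Y,11}(h)=\gamma_{Y,22}(h),\qquad\gamma_{Y,12}(h)=-\gamma_{Y,21}(h),\qquad h\in\ZZ.\tag{P-T}
\end{equation}
By Proposition 3.3 of \cite{KPZ}, $X$ has CLM whenever $Y$ has bivariate long memory (LM), which under \eqref{eq:PT} means that
\begin{equation}\label{eq:lm}
\gamma_{Y,11}(h)+i\gamma_{Y,12}(h)\sim c_\gamma e^{i\phi}h^{2d-1},\qquad h\to\infty.
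\end{equation}
Theorem 2.4 of \cite{KPZ} writes $X$ as a two-sided filter of a bivariate WN, provided that
\begin{equation}\label{eq:Ylin}
Y_n=\sum_{l\in\ZZ}\begin{pmatrix}a_{0,l}&a_{1,l}\\-a_{1,l}&a_{0,l}\end{pmatrix}\veps_{n-l}
\end{equation}
for a WN with $\EE\veps_n\veps_n^T=I_2$. Remark 2.2 of \cite{KPZ} conjectures that \eqref{eq:PT} always implies \eqref{eq:Ylin}.

The parametric models of \cite{KPZ}, called FRMod, have coefficients of order $|l|^{d-1}$ in both directions of time. The future of the noise is needed there, because one-sided coefficients asymptotic to a constant matrix times $l^{d-1}$ give only $\phi=0$. This raises the following questions.
\begin{description}
\item[Q1:] Is every CLM series the RMod of a bivariate LM series, and does \eqref{eq:PT} imply \eqref{eq:Ylin}?
\item[Q2:] How fast can the coefficients of a causal representation of a CLM series decay?
\item[Q3:] How do the coefficients in the Wold representation, which is causal and has a scalar noise, behave for a general phase?
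\end{description}

The answer to the first part of Q1 is yes. The conjecture in its second part holds exactly when $Y$ has a spectral density. This covers all LM series with $d<1/4$, and there are counterexamples for every $d\ge1/4$.

Our main result, Theorem \ref{thm:main}, answers Q2. For an interior phase, define $\kappa\in\RR$ and $K$ by
\begin{equation}\label{eq:K}
\tan\phi=\cot(\pi d)\tanh(\pi\kappa),\qquad K\doteq\frac{c_\gamma}{\Gamma(2-2d)}\left|\frac{\Gamma(1-d+i\kappa)}{\Gamma(d+i\kappa)}\right|.
\end{equation}
Under \eqref{eq:clm} alone, the coefficients $b_j$ of any causal representation, with a noise of any dimension, satisfy
\[
\liminf_{n\to\infty}\,n^{1-2d}\sum_{j\ge n}|b_j|^2\ \ge\ \begin{cases}K,&|\phi|<\phi_d,\\ \infty,&|\phi|=\phi_d.\end{cases}
\]
The constant $K$ is attained by a causal model with explicit ACVF. At the boundary, a power saving in $r(h)$ forces an extra factor $(\log n)^{1-2d}$, and we find its optimal constant as well.

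Theorem \ref{thm:wold} answers Q3 for a class containing all parametric models of \cite{KPZ}. Up to explicit constant factors and a constant shift of phase, the Wold coefficients behave as $j^{d-1}\cos(\lambda_0j+\kappa\log j)$ for an interior phase. When the two exponents of the pole differ, they behave as $j^{d-1}(\log j)^{1/2-d}\cos(\lambda_0j+\theta_j)$, with $\theta_j$ of order $\log^2j$.

The closest earlier work on Q2 is \cite{KP15}. It constructs causal bivariate LM series with general phase from coefficients such as $\cos(2\pi j^a)j^{-b}$, which decay polynomially more slowly than $j^{d-1}$. For ordinary LM, the ACVF is related to the Wold coefficients in \cite{Ino00} under additional regularity assumptions. A nonstationary variant of \eqref{eq:rmod} appears in \cite{WW26}. We borrow two ideas. Encoding a jump of a density by a complex exponent is standard for Fisher--Hartwig singularities of Toeplitz symbols (e.g., \cite{DIK11}). Our prediction weights are complex-order versions of those for fractional Brownian motion \cite{GN96}.

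Section \ref{sec:prelim} collects preliminaries and settles the conjecture. Section \ref{sec:main} treats demodulation and the optimal decay of causal coefficients. Section \ref{sec:wold} deals with the Wold coefficients, and Section \ref{sec:concl} concludes. Appendix \ref{app:sharp} contains two examples showing sharpness, and Appendix \ref{app:aux} two estimates of Fourier integrals.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cyclical Phase and Complex Memory Parameter}

The set $\cli_d$ was derived in \cite{KPZ} under regularity conditions on $r$. These can be dropped.

\begin{lemma}\label{lem:adm}
If \eqref{eq:clm} holds, then $\phi\in\cli_d$.
\end{lemma}

\begin{proof}
Fix $y\in\RR$ and let $z=1+iy$. Abel means of a positive measure are nonnegative, so
\[
0\le\gamma_X(0)+2\re\sum_{h\ge1}\gamma_X(h)e^{-i\lambda_0h}e^{-zh/n}=c_\gamma\Gamma(2d)\re(e^{i\phi}z^{-2d})\,n^{2d}+o(n^{2d}).
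\]
Here the sum containing $e^{-2i\lambda_0h}$ is bounded, by summation by parts. Hence $\cos(\phi-2d\arctan y)\ge0$ for all $y$, which is the claim.
\end{proof}

For $\alpha\doteq d+i\kappa$ with $\kappa\in\RR$, we have
\begin{equation}\label{eq:sin}
2\sin(\pi\alpha)=e^{\pi\kappa}e^{i\phi_d}+e^{-\pi\kappa}e^{-i\phi_d}.
\end{equation}
Thus $\kappa\mapsto\arg\sin(\pi\alpha)$ maps $\RR$ bijectively onto $(-\phi_d,\phi_d)$, and the first relation in \eqref{eq:K} says that $\phi=\arg\sin(\pi\alpha)$. For regular models (Appendix B of \cite{KPZ}),
\begin{equation}\label{eq:cf}
c_\gamma e^{i\phi}=2\Gamma(1-2d)\left(c_f^+e^{i\phi_d}+c_f^-e^{-i\phi_d}\right),
\end{equation}
so that $e^{2\pi\kappa}=c_f^+/c_f^-$. Passing from $X_n$ to $(-1)^nX_n$ replaces $(\lambda_0,\phi)$ by $(\pi-\lambda_0,-\phi)$ and interchanges the two sides of the pole.

\subsection{Bivariate Series and Their Linear Representations}

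Let $Z_n\doteq Y_{1,n}-iY_{2,n}$. Property \eqref{eq:PT} is equivalent to $Z$ being \textit{proper}, that is, $\EE Z_mZ_n=0$ for all $m,n$. In that case,
\begin{equation}\label{eq:Z}
\gamma_Z(h)\doteq\EE Z_h\bar Z_0=2\big(\gamma_{Y,11}(h)+i\gamma_{Y,12}(h)\big),\qquad\gamma_X(h)=\tfrac12\re\big(e^{i\lambda_0h}\gamma_Z(h)\big),
\end{equation}
and \eqref{eq:rmod} reads $X_n=\re(e^{i\lambda_0n}Z_n)$. The representation \eqref{eq:Ylin} reads $Z_n=\sum_l(a_{0,l}+ia_{1,l})\zeta_{n-l}$, where $\zeta_n\doteq\veps_{1,n}-i\veps_{2,n}$ is a proper WN with variance $2$. As usual, the probability space may be enlarged to carry an independent series.

\begin{proposition}\label{prop:conj}
Let $Y$ satisfy \eqref{eq:PT}.
\begin{enumerate}
\item[(i)] $Y$ has a representation \eqref{eq:Ylin} with square summable coefficients if and only if its spectral measure is absolutely continuous.
\item[(ii)] Such a representation exists whenever \eqref{eq:lm} holds with $d<1/4$. For each $d\in[1/4,1/2)$, it fails to exist for some $Y$ satisfying \eqref{eq:PT} and \eqref{eq:lm}.
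\end{enumerate}
\end{proposition}

\begin{proof}
(i) A filter of a WN has a spectral density. Conversely, suppose that $Y$ has one. Then $Z_n=\int e^{in\lambda}d\Xi(\lambda)$ has a density $f_Z$. Let $a\doteq(\pi f_Z)^{1/2}$, let $\Xi'$ be the random spectral measure of an independent proper WN with variance $2$, and set
\[
\zeta_n\doteq\int_{\{a>0\}}e^{in\lambda}a(\lambda)^{-1}d\Xi(\lambda)+\int_{\{a=0\}}e^{in\lambda}d\Xi'(\lambda).
\]
This series has the constant density $1/\pi$. It is proper, because it lies in the closed complex span of two uncorrelated proper series. Expanding $a(\lambda)=\sum_la_le^{-il\lambda}$ in $L^2$ gives $Z_n=\sum_la_l\zeta_{n-l}$.

(ii) If $d<1/4$, then $\gamma_Y$ is square summable and a density exists. Let $d\ge1/4$. By the theorem of Iva\v sev-Musatov (see \cite{Kor77}), there is a nonzero positive singular measure on the circle with Fourier coefficients $O((h\log h)^{-1/2})$, hence $o(h^{2d-1})$. Take any $Z$ satisfying \eqref{eq:lm}, and add an independent proper series with this spectral measure. The sum satisfies \eqref{eq:PT} and \eqref{eq:lm} and has no density.
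\end{proof}

Univariate LM series without a spectral density were exhibited earlier in \cite{Gub05}.

\subsection{Causal Representations and Prediction}

A \textit{causal representation} of $X$ is an identity $X_n=\sum_{j\ge0}b_j^T\veps_{n-j}$, where $\veps$ is a WN with identity covariance and finitely or countably many components. Let $P$ be the orthogonal projection onto the \textit{past}, the closed linear span of $\{X_l\}_{l\le0}$, and let
\[
V_n\doteq\EE(PX_n)^2
\]
be the variance of the best linear $n$-step predictor. The past of $X$ is contained in that of $\veps$. Therefore
\begin{equation}\label{eq:tail}
\sum_{j\ge n}|b_j|^2\ge V_n,
\end{equation}
with equality for the Wold representation of a purely nondeterministic series. Question Q2 is thus a question about $V_n$. For any $T$ in the past,
\begin{equation}\label{eq:var}
V_n=\big(2\,\EE X_nT-\EE T^2\big)+\EE\big(P(X_n-T)\big)^2.
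\end{equation}

\section{Demodulation and Causal Representations}\label{sec:main}

\subsection{Demodulation}

A converse to the RMod construction is given in Section 3.3 of \cite{KPZ} in the spectral domain. It pairs $X$ with an uncorrelated copy or with its Hilbert transform. In the time domain the first choice fails, since it gives $\gamma_{Y,11}(h)=\cos(\lambda_0h)\gamma_X(h)$. A smooth interpolation between the two choices always works.

\begin{theorem}\label{thm:demod}
A series $X$ satisfies \eqref{eq:clm} if and only if it has the form \eqref{eq:rmod} with $Y$ satisfying \eqref{eq:PT} and \eqref{eq:lm}.
\end{theorem}

\begin{proof}
Sufficiency follows from \eqref{eq:Z}. Assume \eqref{eq:clm}. Let $F$ be the spectral measure of $X$, let $X'$ be an independent copy of $X$, and put $\omega(\lambda)\doteq\pi\sin\lambda/(2\sin\lambda_0)$. Since $\omega$ is odd, the filters $H_1,H_2$ with transfer functions $-i\sin\omega$ and $\cos\omega$ are real. Set $W\doteq X+i(H_1X+H_2X')$. Then $\re W=X$ and
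\begin{align*}
\EE W_{n+h}W_n&=\int e^{ih\lambda}\big[(1+\sin\omega)(1-\sin\omega)-\cos^2\omega\big]dF=0,\\
\EE W_{n+h}\bar W_n&=2\int e^{ih\lambda}(1+\sin\omega)\,dF=2\sum_lt_l\,\gamma_X(h-l),
\end{align*}
where $1+\sin\omega(\lambda)=\sum_lt_le^{-il\lambda}$. This function equals $2$ at $\lambda_0$ and $0$ at $-\lambda_0$, and the $t_l$ decay faster than any power. By \eqref{eq:clm} and dominated convergence,
\[
\EE W_{n+h}\bar W_n=2c_\gamma e^{i(\lambda_0h+\phi)}h^{2d-1}+o(h^{2d-1}).
\]
So $Z_n\doteq e^{-i\lambda_0n}W_n$ is proper and stationary, and \eqref{eq:Z} gives \eqref{eq:lm}.
\end{proof}

\subsection{A Causal Parametric Model}

Let $B$ be the backward shift. For $A>0$ and $\alpha=d+i\kappa$, set
\begin{equation}\label{eq:model}
X_n\doteq\re(e^{i\lambda_0n}Z_n),\qquad Z_n\doteq A(1-B)^{-\alpha}\zeta_n=A\sum_{j\ge0}c_{\alpha,j}\zeta_{n-j},
\end{equation}
where $c_{\alpha,j}\doteq\Gamma(j+\alpha)/(\Gamma(\alpha)j!)$. This model has as many parameters as FRMod$(0,d,0)$.

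\begin{proposition}\label{prop:model}
The series \eqref{eq:model} has the ACVF
\[
\gamma_X(h)=\frac{A^2\Gamma(1-2d)}{\pi}\re\left(e^{i\lambda_0h}\sin(\pi\alpha)\frac{\Gamma(h+\alpha)}{\Gamma(h+1-\bar\alpha)}\right),\qquad h\ge0.
\]
It satisfies \eqref{eq:clm} with $c_\gamma e^{i\phi}=A^2\Gamma(1-2d)\sin(\pi\alpha)/\pi$ and $r(h)=O(h^{2d-2})$, and its spectral density is bounded away from zero. It has a causal representation with $|b_j|\sim Aj^{d-1}/|\Gamma(\alpha)|$ and $\sum_{j\ge n}|b_j|^2\sim Kn^{2d-1}$.
\end{proposition}

\begin{proof}
By Gauss's summation formula,
\[
\sum_{j\ge0}c_{\alpha,j+h}\bar c_{\alpha,j}=c_{\alpha,h}\,{}_2F_1(h+\alpha,\bar\alpha;h+1;1)=\frac{\Gamma(1-2d)\,\Gamma(h+\alpha)}{\Gamma(\alpha)\Gamma(1-\alpha)\Gamma(h+1-\bar\alpha)}.
\]
The claims on the ACVF follow from \eqref{eq:Z}, the reflection formula and Stirling's formula. Next,
\begin{equation}\label{eq:fX}
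f_X(\lambda)=\tfrac14\big[f_Z(\lambda-\lambda_0)+f_Z(-\lambda-\lambda_0)\big],
\end{equation}
where $f_Z(x)=A^2\pi^{-1}(2\sin(x/2))^{-2d}e^{\kappa(\pi-x)}$ for $0<x<2\pi$. This is bounded away from zero. Finally, $X_n=A\sum_{j\ge0}\re(c_{\alpha,j}e^{i\lambda_0j}\tilde\zeta_{n-j})$, where $\tilde\zeta_n\doteq e^{i\lambda_0n}\zeta_n$ is again a proper WN. So $|b_j|=A|c_{\alpha,j}|$, and $A^2/((1-2d)|\Gamma(\alpha)|^2)=K$ by the reflection formula.
\end{proof}

\subsection{Optimal Decay of Causal Coefficients}

We now state the main result. The proofs of the two theorems below are in Section \ref{subsec:proofs}.

\begin{theorem}\label{thm:main}
Let $X$ satisfy \eqref{eq:clm}.
\begin{enumerate}
\item[(i)] If $|\phi|<\phi_d$, then $\liminf_nn^{1-2d}V_n\ge K$, with $K$ as in \eqref{eq:K}.
\item[(ii)] If $|\phi|=\phi_d$, then $n^{1-2d}V_n\to\infty$. If also $r(h)=O(h^{2d-1-2\epsilon})$ for some $\epsilon\in(0,d]$, then
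\begin{equation}\label{eq:log}
\liminf_{n\to\infty}\frac{V_n}{n^{2d-1}(\log n)^{1-2d}}\ge\frac{c_\gamma}{\Gamma(2-2d)}\left(\frac\epsilon\pi\right)^{1-2d}.
\end{equation}
\end{enumerate}
\end{theorem}

The constant in (i) is optimal by Proposition \ref{prop:model} and \eqref{eq:tail}. The constant in \eqref{eq:log} is optimal for every $\epsilon\in(0,d]$, by Corollary \ref{cor:attain} below. Combining the theorem with Proposition \ref{prop:model} also gives the following.

\begin{corollary}
There is a CLM series with phase $\phi$ and a causal representation satisfying $|b_j|=O(j^{d-1})$ if and only if $|\phi|<\phi_d$.
\end{corollary}

The lower bounds are the exact asymptotics for a large class of series, with no smoothness of the spectrum required.

\begin{theorem}\label{thm:equal}
Let $X$ satisfy \eqref{eq:clm}, and let its spectral measure dominate a positive multiple of Lebesgue measure.
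\begin{enumerate}
\item[(i)] If $|\phi|<\phi_d$ and $r(h)=o(h^{d-1})$, then $V_n\sim Kn^{2d-1}$.
\item[(ii)] If $|\phi|=\phi_d$ and $r(h)=O(h^{-1-\eta})$ for some $\eta>0$, then
\[
n^{1-2d}V_n=\frac{c_\gamma}{\Gamma(2-2d)}\left(\frac{d\log n}{\pi}\right)^{1-2d}+O(1).
\]
\end{enumerate}
\end{theorem}

The next result, proved in Appendix \ref{app:sharp}, rules out two natural strengthenings.

\begin{proposition}\label{prop:sharp}
(i) For every interior phase, Theorem \ref{thm:equal}(i) becomes false if $o(h^{d-1})$ is replaced by $O(h^{d-1})$.

(ii) For every positive sequence $L_n\to\infty$, there is a CLM series with $\phi=\phi_d$ and $V_n=O(L_nn^{2d-1})$.
\end{proposition}

\subsection{An Explicit Predictor}\label{subsec:proofs}

We shall use \eqref{eq:var} with an explicit $T$. The filters in Theorem \ref{thm:demod} are two-sided and cannot be used for prediction, so we first demodulate $X$ approximately, using only its past. Set
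\[
U_n\doteq\frac{e^{i\lambda_0}X_n-X_{n-1}}{2i\sin\lambda_0},\qquad\xi(t)\doteq e^{-i\lambda_0\lceil t\rceil}U_{\lceil t\rceil},\quad t\in\RR.
\]
Then $X_n=2\re(e^{i\lambda_0n}\xi(n))$. For $u\ne0$, define
\[
k(u)\doteq\tfrac12c_\gamma e^{i\phi\sgn u}|u|^{2d-1},\qquad k_\pm(u)\doteq e^{\pm i\phi_d\sgn u}|u|^{2d-1}.
\]
Let $\rho$ be the even function equal to $u^{2d-1}$ for $0<u\le3$, and to $u^{2d-2}+\max_{|h-u|\le2}|r(h)|$ for $u>3$. Below, $C$ denotes constants that do not depend on $n$ or $\kappa$, unless $\kappa$ is fixed.

\begin{lemma}\label{lem:xi}
For $t\ne s$,
\[
\big|\EE\,\xi(t)\bar\xi(s)-k(t-s)\big|+\big|\EE\,\xi(t)\xi(s)\big|\le C\rho(t-s).
\]
\end{lemma}

\begin{proof}
This is clear for $|t-s|\le3$. By symmetry, let $t-s>3$, and put $h=\lceil t\rceil-\lceil s\rceil$. We have
\begin{align*}
4\sin^2(\lambda_0)\,\EE U_h\bar U_0&=2\gamma_X(h)-e^{i\lambda_0}\gamma_X(h+1)-e^{-i\lambda_0}\gamma_X(h-1),\\
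4\sin^2(\lambda_0)\,\EE U_hU_0&=e^{i\lambda_0}\big[\gamma_X(h+1)+\gamma_X(h-1)-2\cos(\lambda_0)\gamma_X(h)\big].
\end{align*}
The first difference operator multiplies $e^{i\lambda_0h}$ by $4\sin^2\lambda_0$ and annihilates $e^{-i\lambda_0h}$. The second annihilates both. Now insert \eqref{eq:clm}, and note that $h^{2d-1}$ and $(h\pm1)^{2d-1}$ differ from $(t-s)^{2d-1}$ by $O((t-s)^{2d-2})$.
\end{proof}

For $\alpha=d+i\kappa$ with $\kappa\ge0$, define the following functions, all zero on $(-\infty,0]$:
\[
g(t)\doteq\frac{t^{\alpha-1}}{\Gamma(\alpha)},\qquad w(s)\doteq\frac{\sin(\pi\alpha)}{\pi}\frac{s^{-\alpha}}{1+s},\qquad w_0(s)\doteq\frac{s^{-d}}{1+s}.
\]
Note that $w_0\in L^1\cap L^2$ and $|w|\le e^{\pi\kappa}w_0$. Let $k_\alpha(u)\doteq\int g(t+u)\bar g(t)\,dt$. For a kernel $\ell$ with $|\ell(u)|\le C|u|^{2d-1}$, put
\[
J(\ell)\doteq2\re\int\bar w(\tau)\ell(1+\tau)\,d\tau-\iint w(s)\bar w(\tau)\ell(\tau-s)\,ds\,d\tau.
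\]
These integrals converge absolutely, since $|u|^{2d-1}\in L^1+L^\infty$.

\begin{lemma}\label{lem:w}
We have $\int w=1$ and
\begin{gather}
k_\alpha=\frac{\Gamma(1-2d)}{2\pi}\big(e^{\pi\kappa}k_++e^{-\pi\kappa}k_-\big),\label{eq:kalpha}\\
\int w(s)k_\alpha(\tau-s)\,ds=k_\alpha(1+\tau),\qquad\tau>0,\label{eq:normal}\\
J(k_\alpha)=v_\alpha\doteq\frac1{(1-2d)|\Gamma(\alpha)|^2}.\label{eq:J}
\end{gather}
\end{lemma}

\begin{proof}
The identity $\int w=1$ is a beta integral. Another beta integral gives $k_\alpha(u)=u^{2d-1}\Gamma(1-2d)\sin(\pi\alpha)/\pi$ for $u>0$. Since $k_\alpha(-u)=\bar k_\alpha(u)$, \eqref{eq:kalpha} follows from \eqref{eq:sin}. The formula
\[
\int_0^1\frac{v^{-\alpha}(1-v)^{\alpha-1}}{1+tv}\,dv=\frac{\pi}{\sin(\pi\alpha)}(1+t)^{\alpha-1}
\]
shows that $(w*g)(t)=g(1+t)$ for $t>0$. So the left side of \eqref{eq:normal} equals $\int_0^\infty(w*g)(t+\tau)\bar g(t)\,dt=k_\alpha(1+\tau)$. Similarly,
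\[
\int\bar w(\tau)k_\alpha(1+\tau)\,d\tau=\int_0^\infty g(1+t)\overline{(w*g)(t)}\,dt=\int_1^\infty|g(t)|^2dt=v_\alpha.
\]
Together with \eqref{eq:normal}, this gives \eqref{eq:J}. Fubini's theorem is justified by the same computations with $\kappa=0$.
\end{proof}

Our predictor is the following element of the past:
\begin{equation}\label{eq:T}
T_n\doteq2\re\big(e^{i\lambda_0n}S_n\big),\qquad S_n\doteq\int_0^\infty w(s)\,\xi(-ns)\,ds.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Changing the sign of every other $X_n$ does not affect $V_n$, so we may assume $\phi\ge0$. Expanding the real parts,
\[
2\,\EE X_nT_n-\EE T_n^2=2\big[2\re\EE\,\xi(n)\bar S_n-\EE|S_n|^2\big]+O\big(|\EE\,\xi(n)S_n|+|\EE S_n^2|\big).
\]
By Lemma \ref{lem:xi} and the homogeneity of $k$,
\begin{equation}\label{eq:key}
\big|n^{1-2d}\big(2\,\EE X_nT_n-\EE T_n^2\big)-2J(k)\big|\le Ce^{2\pi\kappa}\Delta_n,
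\end{equation}
where
\[
\Delta_n\doteq n^{1-2d}\left[\int w_0(s)\rho(n+ns)\,ds+\iint w_0(s)w_0(\tau)\rho(n\tau-ns)\,ds\,d\tau\right].
\]
The quantity $\Delta_n$ does not depend on $\kappa$. We have $\rho(u)\le C|u|^{2d-1}$ for all $u$, and $\rho(u)=o(u^{2d-1})$ as $u\to\infty$. Hence $\Delta_n\to0$ by dominated convergence.

(i) Take $\kappa$ as in \eqref{eq:K}. Then $k=ak_\alpha$ with $a=\pi c_\gamma/(2\Gamma(1-2d)|\sin\pi\alpha|)$. By \eqref{eq:J} and the reflection formula, $2J(k)=2av_\alpha=K$. The claim follows from \eqref{eq:var} and \eqref{eq:key}.

(ii) Now $k=c_\gamma k_+/2$, and $\kappa\ge1$ is at our disposal. By \eqref{eq:kalpha},
\begin{equation}\label{eq:split}
k=ak_\alpha-bk_-,\qquad a=\frac{\pi c_\gamma e^{-\pi\kappa}}{\Gamma(1-2d)},\quad b=\frac{c_\gamma e^{-2\pi\kappa}}2.
\end{equation}
Since $|J(k_-)|\le Ce^{2\pi\kappa}$, the term $bJ(k_-)$ is bounded uniformly in $\kappa$. Stirling's formula gives $|\Gamma(\alpha)|^2=2\pi\kappa^{2d-1}e^{-\pi\kappa}(1+O(1/\kappa))$. Hence \eqref{eq:J} and \eqref{eq:key} yield, uniformly in $\kappa\ge1$,
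\begin{equation}\label{eq:keyb}
n^{1-2d}\big(2\,\EE X_nT_n-\EE T_n^2\big)=\frac{c_\gamma\,\kappa^{1-2d}}{\Gamma(2-2d)}+O\big(1+e^{2\pi\kappa}\Delta_n\big).
\end{equation}
Choosing $\kappa=(2\pi)^{-1}\log(1/\Delta_n)\to\infty$ and using \eqref{eq:var} proves that $n^{1-2d}V_n\to\infty$.

If $r(h)=O(h^{2d-1-2\epsilon})$ with $\epsilon<d$, then $\rho(u)\le C|u|^{2d-1-2\epsilon}$ for all $u$. This power lies in $L^1+L^\infty$, so $\Delta_n=O(n^{-2\epsilon})$. Our choice of $\kappa$ is then at least $(\epsilon/\pi)\log n-C$, which proves \eqref{eq:log}. The case $\epsilon=d$ follows by letting $\epsilon\uparrow d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
Again let $\phi\ge0$. We must bound the last term in \eqref{eq:var}. The spectral assumption gives $\EE(\sum_ls_lX_{-l})^2\ge c\sum_ls_l^2$ for some $c>0$. By duality,
\[
\EE\big(P(X_n-T_n)\big)^2\le c^{-1}Q_n,\qquad Q_n\doteq\sum_{l\ge0}\big(\EE(X_n-T_n)X_{-l}\big)^2.
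\]
For $t\in[l,l+1)$ we have $X_{-l}=2\re(e^{-i\lambda_0l}\xi(-t))$. Put $w_n(s)\doteq w(s/n)/n$. Lemma \ref{lem:xi} gives
\begin{equation}\label{eq:Q}
Q_n\le C\left[\int_0^\infty|N_n(t)|^2dt+\int_n^\infty\rho(t)^2dt+\big\||w_n|*\rho\big\|_2^2\right],
\end{equation}
where $N_n(t)\doteq k(n+t)-\int w(s)k(t-ns)\,ds$.

(i) With $\kappa$ as in \eqref{eq:K}, $N_n$ vanishes by \eqref{eq:normal}. The second term in \eqref{eq:Q} is $o(n^{2d-1})$. For any $\delta>0$, we can write $\rho(u)\le\delta|u|^{d-1}+\rho_\delta(u)$ with $\rho_\delta\in L^1$. By scaling and Young's inequality,
\[
\big\||w_n|*\rho\big\|_2\le\delta\,n^{d-1/2}\big\||w|*|\cdot|^{d-1}\big\|_2+n^{-1/2}\|w\|_2\|\rho_\delta\|_1.
\]
The first norm on the right is finite, because $|u|^{d-1}\in L^1+L^2$ and $w\in L^1\cap L^2$. So $Q_n=o(n^{2d-1})$, and \eqref{eq:var} and \eqref{eq:key} give the claim.

(ii) Take $\kappa=(d/\pi)\log n$, so that $|w|\le n^dw_0$. Now $\rho\in L^1$ and $\rho(u)=o(1/u)$ as $u\to\infty$. As the autocorrelation of $w_0$ is bounded, $\Delta_n=O(n^{-2d})$, and the error term in \eqref{eq:keyb} is $O(1)$. It remains to show that $Q_n=O(n^{2d-1})$.

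The last two terms in \eqref{eq:Q} are $O(n^{-1})$ and $O(n^{2d-1})$, the latter by Young's inequality. By \eqref{eq:split}, \eqref{eq:normal} and $\int w=1$,
\[
|N_n(n\tau)|\le b\,n^{3d-1}\Lambda(\tau),\qquad\Lambda(\tau)\doteq\int w_0(s)\,|k_-(1+\tau)-k_-(\tau-s)|\,ds.
\]
We claim that $\Lambda\in L^2(0,\infty)$. On $(0,1)$, this holds because $w_0*|\cdot|^{2d-1}\in L^2+L^\infty$. Let $\tau>1$. For $s\le\tau/2$, the difference of kernels is at most $C(1+s)\tau^{2d-2}$. For $s>\tau/2$, we use $w_0(s)\le s^{-1-d}$ and bound the two kernels separately. Both ranges contribute $O(\tau^{d-1})$, which proves the claim. Since $b=c_\gamma n^{-2d}/2$, we get $\int_0^\infty|N_n|^2\le Cn^{2d-1}$.
\end{proof}

\begin{remark}
In both parts of Theorem \ref{thm:equal}, the proof shows that $\EE(PX_n-T_n)^2=o(V_n)$. The weights in \eqref{eq:T} depend only on $n$, $d$, $\lambda_0$ and $\phi$, and are asymptotically optimal over the whole class.
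\end{remark}

\section{Wold Coefficients}\label{sec:wold}

\subsection{General Phase and Asymmetric Memory}

We turn to the individual coefficients of the Wold representation $X_n=\sum_{j\ge0}\psi_je_{n-j}$, where $\{e_n\}$ are the scalar innovations with variance one. We need the following regularity.
\begin{description}
\item[(S)] The density $f_X$ is positive and $C^2$ on the circle outside a finite set $\{\lambda_m\}$. For each $m$ and each sign, as $x\to0^+$,
\[
\log f_X(\lambda_m\pm x)=\log c_m^\pm-2d_m^\pm\log x+s_m^\pm(x),
\]
where $c_m^\pm>0$, $d_m^\pm<1/2$, and the $p$th derivative of $s_m^\pm$ is $O(x^{\eta-p})$ for $p=0,1,2$ and some $\eta\in(0,1)$.
\end{description}
The exponents may be zero or negative, so jumps and zeros are allowed. Put
\[
\kappa_m\doteq\frac1{2\pi}\log\frac{c_m^+}{c_m^-},\qquad\beta_m\doteq\frac{d_m^+-d_m^-}{2\pi},\qquad\alpha_m\doteq\frac{d_m^++d_m^-}2+i\kappa_m.
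\]
We drop the index $m$ at the cyclical frequency $\lambda_0\in(0,\pi)$. After changing the sign of every other $X_n$ if necessary, $d^+\ge d^-$.

\begin{theorem}\label{thm:wold}
Assume (S) with $d\doteq d^+>0$ and $d\ge d^-$, and suppose that all exponents at the points other than $\pm\lambda_0$ are smaller than $d$. There is a constant $\vartheta$ such that the following holds as $j\to\infty$.
\begin{enumerate}
\item[(i)] If $d^-=d$, then
\[
\psi_j=\frac{2\sqrt{2\pi}\,(c^+c^-)^{1/4}}{|\Gamma(d+i\kappa)|}\,j^{d-1}\big[\cos(\lambda_0j+\kappa\log j+\vartheta)+o(1)\big].
\]
\item[(ii)] If $d^-<d$, then
\[
\psi_j=2\sqrt{c^+}\,j^{d-1}(2\beta\log j)^{1/2-d}\big[\cos(\lambda_0j+\theta_j+\vartheta)+o(1)\big].
\]
Here $\theta_j\doteq jx_j+\beta\log^2x_j-\kappa\log x_j\sim\beta\log^2j$, and $x_j$ is the unique positive solution of $jx=\kappa-2\beta\log x$.
\end{enumerate}
\end{theorem}

\begin{proof}
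By the Szeg\H o--Kolmogorov theory (e.g., \cite{Roz67}, Chapter II), $\Psi(z)=\sum_j\psi_jz^j$ is the unique outer function with $\Psi(0)>0$ and $|\Psi(e^{-i\lambda})|^2=2\pi f_X(\lambda)$.

\textit{Step 1: factorization.} For $|z|<1$, define
\[
E_m(z)\doteq\exp\big(-\alpha_m\log(1-e^{i\lambda_m}z)+i\beta_m\log^2(1-e^{i\lambda_m}z)\big),\qquad E\doteq\prod_mE_m.
\]
For $0<|x|<\pi$ we have $\log(1-e^{-ix})=L(x)+i(\pi\sgn x-x)/2$, with $L(x)=\log|2\sin(x/2)|$. Hence, for $\pm x>0$,
\[
\log\big|E_m(e^{-i(\lambda_m+x)})\big|^2=-2d_m^\pm L(x)\pm\pi\kappa_m-\kappa_mx+2\beta_mxL(x).
\]
Let $u(\lambda)\doteq\log(2\pi f_X(\lambda))-\log|E(e^{-i\lambda})|^2$. By (S) and the choice of $\kappa_m$, the function $u$ extends continuously to each $\lambda_m$. Moreover, the $p$th derivative of $u(\lambda_m+x)-u(\lambda_m)$ is $O(|x|^{\eta-p})$ for $p\le2$. A partition of unity and Lemma \ref{lem:decay} give $u(\lambda)=\sum_hu_he^{-ih\lambda}$ with $u_h=O(|h|^{-1-\eta})$.

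Sequences with this decay form a Banach algebra under convolution. Therefore
\[
G(z)\doteq\exp\Big(\tfrac12u_0+\sum_{h\ge1}u_hz^h\Big)=\sum_{h\ge0}G_hz^h,\qquad G_h=O(h^{-1-\eta}).
\]
The function $EG$ is the exponential of an $H^2$ function, so it is outer. It is positive at $0$ and has the required modulus. Thus $\Psi=EG$. Since $f_X$ is even, $E$ and $G$ have real coefficients. Let $H$ be the value of $E/E_0$ at $e^{-i\lambda_0}$, and $D\doteq HG(e^{-i\lambda_0})$. Letting $\lambda\to\lambda_0$ in $|\Psi|^2=2\pi f_X$ gives
\begin{equation}\label{eq:D}
|D|^2=2\pi\sqrt{c^+c^-}=2\pi c^+e^{-\pi\kappa}.
\end{equation}

\textit{Step 2: localization.} The Taylor coefficients of $E$ are $\psi^0_j=(2\pi)^{-1}\int e^{ij\lambda}E(e^{-i\lambda})\,d\lambda$. Let $\chi$ be smooth and even, equal to $1$ near $0$, and supported in a small interval. Split the integral using the cutoffs $\chi(\lambda-\lambda_m)$. Fix $d'\in(0,d)$ larger than every exponent $d_m^\pm$ that is smaller than $d$.

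The smooth part decays faster than any power. Near a point $\lambda_m\ne\pm\lambda_0$, the $p$th derivative of $E$ is $O(|x|^{-d'-p})$ for every $p$. By Lemma \ref{lem:decay}, such a point contributes $O(j^{d'-1})$. Near $\lambda_0$, set
\[
\tilde E(x)\doteq\exp\big(-\alpha\log(ix)+i\beta\log^2(ix)\big).
\]
The difference $\log(1-e^{-ix})-\log(ix)$ is analytic and vanishes at $0$. Hence the $p$th derivative of $E(e^{-i(\lambda_0+x)})-H\tilde E(x)$ is $O(|x|^{1/2-d-p})$, and this term contributes $O(j^{d-3/2})$. The point $-\lambda_0$ gives the complex conjugate. So
\begin{equation}\label{eq:psi0}
\psi^0_j=2\re\big(He^{i\lambda_0j}t_j\big)+o(j^{d-1}),\qquad t_j\doteq\frac1{2\pi}\int e^{ijx}\tilde E(x)\chi(x)\,dx.
\end{equation}

\textit{Step 3: the model integral.} If $\beta=0$, then $\tilde E(x)=(ix)^{-\alpha}$ is the Fourier transform of $t_+^{\alpha-1}/\Gamma(\alpha)$. Thus $t_j$ is the convolution of this function with a Schwartz function of integral one, evaluated at $j$, and
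\begin{equation}\label{eq:t1}
t_j\sim j^{\alpha-1}/\Gamma(\alpha).
\end{equation}
Let $\beta>0$. On $x<0$ we have $|\tilde E(x)|=e^{-\pi\kappa/2}|x|^{-d^-}$, and this half-line contributes $O(j^{d'-1})$ by Lemma \ref{lem:decay}. On $x>0$,
\[
e^{ijx}\tilde E(x)=e^{i\vartheta_0}e^{\pi\kappa/2}x^{-d}e^{i\Phi_j(x)},\qquad\Phi_j(x)\doteq jx+\beta\log^2x-\kappa\log x,
\]
for a real constant $\vartheta_0$. The only critical point of $\Phi_j$ is $x_j$, and $\Phi_j(x_j)=\theta_j$. Put $y_j\doteq jx_j$. Then $y_j=\kappa+2\beta\log(j/y_j)\sim2\beta\log j$, and
\[
\Phi_j(x_jv)=\theta_j+y_j(v-1-\log v)+\beta\log^2v.
\]
Substituting $x=x_jv$ and applying Lemma \ref{lem:phase},
\begin{equation}\label{eq:t2}
t_j\sim\frac{e^{\pi\kappa/2}}{\sqrt{2\pi}}\,j^{d-1}(2\beta\log j)^{1/2-d}\,e^{i(\theta_j+\vartheta_0+\pi/4)}.
\end{equation}
Treating $j$ as a real variable, $d\theta_j/dj=x_j\to0$.

\textit{Step 4: the regular factor.} In both cases, $|t_j|$ is regularly varying with index $d-1$, and $t_{j-h}/t_j\to1$ for fixed $h$. Write $\psi_j=\sum_{h\le j}G_h\psi^0_{j-h}$. The terms with $h>j/2$ contribute
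\[
O\Big(j^{-1-\eta}\sum_{l\le j}|\psi_l^0|\Big)=o(|t_j|).
\]
For $h\le j/2$ we have $|\psi^0_{j-h}|\le C|t_j|$. Dominated convergence and \eqref{eq:psi0} then give $\psi_j=2\re(De^{i\lambda_0j}t_j)+o(|t_j|)$. It remains to insert \eqref{eq:D}, \eqref{eq:t1} and \eqref{eq:t2}.
\end{proof}

\subsection{Parametric Models and Multiple Singularities}

In complex form, the FRMod$(0,d,0)$ series of \cite{KPZ} has $Z=[q(1-B)^{-d}+\bar q(1-B^{-1})^{-d}]\zeta$, with $q=q_0+iq_1\ne0$. Its density is given by \eqref{eq:fX} with
\[
f_Z(x)=\frac{4|q|^2}\pi\big(2\sin(x/2)\big)^{-2d}\cos^2\Big(\arg q+\frac d2(x-\pi)\Big),\qquad0<x<2\pi.
\]
On each side of any point, $f_X$ is a finite sum of powers multiplied by analytic functions, and is not identically zero. This implies (S). The property is preserved by ARMA filtering and by adding uncorrelated series. It is shared by \eqref{eq:model}, the Gegenbauer series and the asymmetric model of \cite{AR00}.

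The cosine above vanishes at most once on $[0,2\pi]$. If it does not vanish at an endpoint, the phase is interior and Theorem \ref{thm:wold}(i) applies. If it vanishes at $2\pi$, then $\phi=\phi_d$ and $f_X(\lambda_0^-)=f_Z(-2\lambda_0)/4>0$. In that case Theorem \ref{thm:wold}(ii) applies with $d^-=0$. The other endpoint is symmetric.

\begin{corollary}\label{cor:attain}
For every $\epsilon\in(0,d]$, there is a CLM series with $\phi=\phi_d$ and $r(h)=O(h^{2d-1-2\epsilon})$ for which the ratio in \eqref{eq:log} converges to the right-hand side.
\end{corollary}

\begin{proof}
The FRMod$(0,d,0)$ series with $\phi=\phi_d$ has $r(h)=O(h^{2d-2})$ (Section 4.1 of \cite{KPZ}). Take this series if $\epsilon=d$. If $\epsilon<d$, add an uncorrelated series \eqref{eq:model} with memory parameter $d-\epsilon$. In either case, Theorem \ref{thm:wold}(ii) applies with $2\beta=\epsilon/\pi$.

Since $\theta_{j+1}-\theta_j\to0$ and $\lambda_0\in(0,\pi)$, the squared cosine has average close to $1/2$ over all long, distant blocks of fixed length. Hence
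\[
V_n=\sum_{j\ge n}\psi_j^2\sim\frac{2c^+}{1-2d}\,n^{2d-1}\Big(\frac{\epsilon\log n}\pi\Big)^{1-2d}.
\]
Finally, $c_\gamma=2\Gamma(1-2d)c^+$ by \eqref{eq:cf}.
\end{proof}

\begin{remark}
Suppose that the largest exponent occurs at several frequencies in $(0,\pi)$, as it may in the multiple-factor models of \cite{KPZ}. Steps 2--4 apply at each of them separately. Then $\psi_j$ is the sum of the corresponding terms from Theorem \ref{thm:wold}, with an error of smaller order than the largest amplitude.
\end{remark}

\section{Conclusions}\label{sec:concl}

The RMod construction produces every CLM series, and the two-sided representation \eqref{eq:Ylin} exists exactly when $Y$ has a spectral density. Causal representations depend on the phase in a sharper way. Every interior phase can be generated at the rate $j^{d-1}$, with an optimal constant $K$ that diverges as the phase approaches the boundary. A boundary phase cannot be generated at this rate by any causal filter, and in the parametric models the loss is exactly $(\log j)^{1/2-d}$.

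The lower bounds require only \eqref{eq:clm}, whereas the asymptotics of individual Wold coefficients were proved under (S). We have not determined the weakest condition for the latter. Prediction from a finite past at a boundary phase, and multivariate CLM, also remain to be studied.

\appendix

\section{Sharpness of the Conditions}\label{app:sharp}

\begin{proof}[Proof of Proposition \ref{prop:sharp}(i)]
We may assume $\phi\ge0$. The Rudin--Shapiro signs $\sigma_h=\pm1$ satisfy $|\sum_{h=1}^N\sigma_he^{ih\lambda}|\le C\sqrt N$ for all $N$ and $\lambda$ \cite{Rud59}. Put $\gamma_1(\pm h)\doteq\sigma_hh^{d-1}$ for $h\ge1$. Summation by parts gives
\begin{equation}\label{eq:RS}
\sup_{\lambda}\sup_{N\ge n}\Big|\sum_{h=n}^N\gamma_1(h)e^{ih\lambda}\Big|\le Cn^{d-1/2}.
\end{equation}
So, for $\gamma_1(0)$ large enough, $\gamma_1$ is the ACVF of a series $X^1$ with bounded spectral density. Let $X^0$ be an independent series \eqref{eq:model} with phase $\phi$, and let $X\doteq X^0+X^1$. Then $X$ satisfies \eqref{eq:clm} with $r(h)=O(h^{d-1})$, and its density is bounded away from zero.

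The predictor \eqref{eq:T} splits as $T_n=T_n^0+T_n^1$, and
\[
\EE(X_n-T_n)X_{-l}=\gamma_1(n+l)+\EE(X_n^0-T_n^0)X^0_{-l}-\EE T_n^1X^1_{-l}.
\]
As a sequence in $l\ge0$, the second term has $\ell^2$ norm $o(n^{d-1/2})$, by the proof of Theorem \ref{thm:equal}(i). The third has norm $O(n^{-1/2})$, because the weights of $T_n$ have $\ell^2$ norm $O(n^{-1/2})$ and $X^1$ has a bounded density.

Let $T'\doteq\sum_{l=0}^{n-1}\gamma_1(n+l)X_{-l}$. By the Cauchy--Schwarz inequality, $\EE(X_n-T_n)T'\ge cn^{2d-1}$ for some $c>0$ and all large $n$. By \eqref{eq:RS}, $\EE T'^2\le Cn^{2d-1}$. Hence $\EE(P(X_n-T_n))^2\ge c'n^{2d-1}$ with $c'>0$. Now \eqref{eq:var} and \eqref{eq:key} give $\liminf_nn^{1-2d}V_n\ge K+c'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}(ii)]
Replacing $L$ by a smaller sequence that still tends to infinity, we may assume that it is slowly varying. For $m\ge1$, let $\alpha_m\doteq d+im$. By a Riemann sum and the beta integral in Lemma \ref{lem:w}, as $h\to\infty$,
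\[
h^{1-2d}\sum_{j\ge1}(j+h)^{\alpha_m-1}j^{\bar\alpha_m-1}\to B_me^{i\phi_m},
\]
where $B_m>0$ and $\phi_m\doteq\arg\sin(\pi\alpha_m)\to\phi_d$. Choose $N_m$ so large that, for $h\ge N_m$, the error in this limit is at most $B_m/m$ and $L_h\ge1/B_m$.

Take compactly supported functions $\varrho_m:[0,\infty)\to[0,1]$ with $\sum_m\varrho_m^2=1$, such that $\varrho_m$ has Lipschitz constant at most $2^{-m}B_m$ and, for $m\ge2$, vanishes on $[0,\log N_m]$. This is done by passing from $\varrho_m$ to $\varrho_{m+1}$ late enough and slowly enough. With independent proper WN series $\zeta^{(m)}$ of variance $2$, set
\[
Z_n\doteq\sum_{m\ge1}\sum_{j\ge1}B_m^{-1/2}\varrho_m(\log j)\,j^{\alpha_m-1}\zeta^{(m)}_{n-j},\qquad X_n\doteq\re(e^{i\lambda_0n}Z_n).
\]
As in Proposition \ref{prop:model}, this is a causal representation of $X$, now with $|b_j|^2\le CL_jj^{2d-2}$. So $V_n=O(L_nn^{2d-1})$ by \eqref{eq:tail}.

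In the contribution of $\zeta^{(m)}$ to $\gamma_Z(h)/2$, replace $\varrho_m(\log(j+h))\varrho_m(\log j)$ by $\varrho_m(\log h)^2$. The error is at most
\[
2^{-m}\sum_{j\ge1}\big(\log(1+j/h)+|\log(j/h)|\big)(j+h)^{d-1}j^{d-1}\le C2^{-m}h^{2d-1},
\]
and it vanishes once $\log h$ lies beyond the support of $\varrho_m$. The total error is therefore $o(h^{2d-1})$, and
\[
\tfrac12h^{1-2d}\gamma_Z(h)=\sum_m\varrho_m(\log h)^2e^{i\phi_m}+o(1)\to e^{i\phi_d}.
\]
By \eqref{eq:Z}, $X$ has CLM with phase $\phi_d$.
\end{proof}

\section{Auxiliary Lemmas}\label{app:aux}

The two estimates below are of standard type. The function $\chi$ is the cutoff from Section \ref{sec:wold}.

\begin{lemma}\label{lem:decay}
Let $\nu>-1$ and let $N>\nu+1$ be an integer. Suppose that $a$ has compact support, is $C^N$ away from $0$, and satisfies $|a^{(p)}(x)|\le C|x|^{\nu-p}$ for $p\le N$. Then $\int e^{ijx}a(x)\,dx=O(|j|^{-1-\nu})$.
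\end{lemma}

\begin{proof}
The integral of $|a(x)\chi(jx)|$ is $O(|j|^{-1-\nu})$. For $a(x)(1-\chi(jx))$, integrating by parts $N$ times gives the bound $C|j|^{-N}\int_{|x|\ge c/|j|}|x|^{\nu-N}dx$, which is of the same order.
\end{proof}

\begin{lemma}\label{lem:phase}
Let $d\in(0,1)$ and $\beta\in\RR$. As $y\to\infty$, uniformly in small $\delta>0$,
\[
\int_0^\infty e^{iy(v-1-\log v)}v^{-d}e^{i\beta\log^2v}\chi(\delta v)\,dv=\sqrt{2\pi/y}\;e^{i\pi/4}+O(1/y).
\]
\end{lemma}

\begin{proof}
The function $v-1-\log v$ has its only critical point at $v=1$, with value $0$ and second derivative $1$. Insert a smooth cutoff equal to $1$ near $v=1$ and supported in $(1/2,2)$. On its support $\chi(\delta v)=1$, and the method of stationary phase (\cite{Ste93}, Chapter VIII) gives the main term with an error $O(y^{-3/2})$.

Let $a(v)$ be the remaining amplitude, which vanishes near $v=1$. One integration by parts, with no boundary terms, bounds its contribution by
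\[
\frac1y\int_0^\infty\Big|\Big(\frac{v\,a(v)}{v-1}\Big)'\Big|\,dv.
\]
Since $\delta\chi'(\delta v)=O(1/v)$ uniformly in $\delta$, the integrand is $O(v^{-d}(1+|\log v|))$ for $v\le1$ and $O(v^{-d-1}(1+\log v))$ for $v\ge1$. Both bounds are integrable.
\end{proof}

\end{document}
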